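# Coloring Reconfiguration Parameterized by Modular-Width: Tight Triple-Exponential Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coloring Reconfiguration asks whether one proper coloring of a graph can be turned into another by recoloring one vertex at a time. The problem is PSPACE-complete on graphs of bounded bandwidth. On graphs of bounded modular-width, it was known to be tractable when the number of colors is also bounded. We show that it is fixed-parameter tractable parameterized by the modular-width $\mathrm{mw}$ alone, and that the same holds for Kempe changes. The algorithm runs in time $2^{2^{2^{O(\mathrm{mw})}}}n^{O(1)}$ and outputs a transformation whenever one exists. For single-vertex recoloring, we prove that the triple-exponential dependence is optimal under the Exponential Time Hypothesis, even for the larger parameter neighborhood diversity. As a bound on the length of transformations, it is optimal unconditionally.

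## 1 Introduction

A reconfiguration problem asks whether two solutions of a combinatorial problem are connected by small changes that preserve feasibility (see the surveys [16, 24]). In Coloring Reconfiguration, the solutions are the proper $k$-colorings of a graph. Two rules are standard. The *single-vertex* rule changes the color of one vertex. The *Kempe* rule exchanges two colors on a component of the subgraph that they induce.

Under the single-vertex rule, the problem is polynomial-time solvable for $k\le 3$ [7]. For every fixed $k\ge4$ it is PSPACE-complete, and shortest transformations can have superpolynomial length [6]. It remains PSPACE-complete on chordal graphs, but is polynomial on split graphs and trivially perfect graphs [15]. On distance-hereditary graphs, the answer is always yes when $k$ exceeds the chromatic number [3]. Under the Kempe rule, the problem is PSPACE-complete for every $k\ge3$ and polynomial on cographs [4].

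Few structural parameters help. Wrochna [26] proved PSPACE-completeness for bounded bandwidth, and hence for bounded treewidth and clique-width. Modular-width escapes this result, and Hatanaka, Ito, and Zhou [14] gave an FPT algorithm parameterized by modular-width *plus* $k$. Their algorithm also handles list colorings, where $k$ cannot be dropped from the parameter: the list version is PSPACE-complete on threshold graphs [13].

This leaves open the ordinary problem, without lists, parameterized by modular-width alone. To our knowledge, not even an XP algorithm was known. Belavadi, Cameron, and Sintiari [1] use modular decomposition to prove that all colorings of certain graphs are connected. Their reduction assumes that every proper induced subgraph has this property as soon as it is given more colors than it needs. For vertex sets more is known. Independent Set Reconfiguration is polynomial on cographs [5] and FPT parameterized by modular-width [2], and there is a meta-theorem for neighborhood diversity [11].

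We settle the question and determine the dependence on the parameter. Below, $n$ is the number of vertices, $\mathrm{mw}$ is the modular-width, $\mathrm{nd}$ is the neighborhood diversity, and $k$ is part of the input.

**Theorem 1.1.** *Under both the single-vertex rule and the Kempe rule, Coloring Reconfiguration can be solved in time $2^{2^{2^{O(\mathrm{mw})}}}$ times a polynomial in the input size. For a yes-instance, the algorithm outputs a transformation of length at most $2^{2^{2^{O(\mathrm{mw})}}}n^5$.*

**Theorem 1.2.** *Under the single-vertex rule, the following hold even on distance-hereditary graphs.*

1. *Unless the Exponential Time Hypothesis (ETH) fails, Coloring Reconfiguration cannot be solved in time $2^{2^{2^{o(\mathrm{nd})}}}n^{O(1)}$.*
2. *There is no bound of the form $2^{2^{2^{o(\mathrm{nd})}}}n^{O(1)}$ on the length of shortest transformations in yes-instances.*

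Since $\mathrm{mw}\le\max\{2,\mathrm{nd}\}$, the bounds match for both parameters. For comparison, the chromatic number can be computed in time $2^{\mathrm{mw}}n^{O(1)}$ [10]. A tight triple-exponential bound is also known for a choosability problem parameterized by treewidth [21].

Section 3 gives the algorithm for the single-vertex rule (Theorem 3.9), and Section 4 adapts it to the Kempe rule (Theorem 4.2). Theorem 1.2 is proved in Section 5.

## 2 Preliminaries

Let $G=(V,E)$ be a graph and let $[r]=\{1,\dots,r\}$. For a finite set $D$ and $X\subseteq V$, a *$D$-coloring of $X$* is a proper coloring $\gamma\colon X\to D$ of $G[X]$. We write $\gamma(Y)$ for the set of colors used on $Y\subseteq X$. A *renaming* of $\gamma$ is a coloring $\pi\circ\gamma$, where $\pi$ is injective on $\gamma(X)$. We study the following problem.

> **Problem:** Coloring Reconfiguration
> **Input:** A graph $G$, an integer $k$, and $[k]$-colorings $\alpha,\beta$ of $G$.
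> **Parameter:** $\mathrm{mw}(G)$.
> **Question:** Is $\alpha\sim_{[k]}\beta$?

### 2.1 Single-vertex rule

A *$D$-sequence* on $X$ is a sequence of $D$-colorings of $X$ in which consecutive colorings differ on at most one vertex. We write $\gamma\sim_D\delta$ if some $D$-sequence leads from $\gamma$ to $\delta$. The first lemma below is folklore (cf. [3]).

**Lemma 2.1.** *Let $\gamma,\delta$ be $D$-colorings of $X$ that are renamings of each other. If $|\gamma(X)|<|D|$, then $\gamma\sim_D\delta$ in at most $2|\gamma(X)||X|$ steps.*

*Proof.* Treat the color classes in turn. If another class occupies the target color of the current class, move that class to an unused color. It has not been treated yet, since the target colors are distinct. Then move the current class to its target color. ∎

If $k>n$, every coloring can be made injective in at most $n$ steps. By Lemma 2.1 the answer is then yes, and $O(n^2)$ steps suffice. We therefore assume $k\le n$.

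**Lemma 2.2.** *Let $\gamma_0,\dots,\gamma_\ell$ be colorings of $X$ such that consecutive ones differ on at most one vertex. Suppose that $\gamma_0(X)\subseteq D$ and $|\gamma_{j-1}(X)\cup\gamma_j(X)|\le|D|$ for all $j\in[\ell]$. Then some $D$-sequence leads from $\gamma_0$ to a renaming of $\gamma_\ell$.*

*Proof.* We define injections $\pi_j\colon\gamma_j(X)\to D$, starting with the inclusion $\pi_0$. Extend $\pi_{j-1}$ injectively to $\gamma_{j-1}(X)\cup\gamma_j(X)$, and let $\pi_j$ be the restriction to $\gamma_j(X)$. The colorings $\pi_j\circ\gamma_j$ form the required sequence. ∎

### 2.2 Kempe rule

For distinct colors $c,c'$, a *Kempe chain* is a component of the subgraph induced by the vertices colored $c$ or $c'$. A *Kempe change* exchanges $c$ and $c'$ on one chain. Recoloring a single vertex is the special case of a one-vertex chain. This rule is used only in Section 4.

### 2.3 Modular-width

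A set $X\subseteq V$ is a *module* if each vertex outside $X$ is adjacent to all of $X$ or to none of it. A *decomposition* of $G$ is a rooted tree whose nodes are nonempty modules. The root is $V$, the leaves are the singletons, and each internal node is partitioned by its two or more children. The tree has fewer than $2n$ nodes.

The *modular-width* $\mathrm{mw}(G)$ is the least $w\ge2$ such that $G$ has a decomposition with at most $w$ children per node. Such a decomposition can be found in polynomial time [12]. For a node with children $X_1,\dots,X_r$, the *quotient* is the graph on $[r]$ in which $ij$ is an edge if $X_i$ is completely joined to $X_j$.

The *neighborhood diversity* $\mathrm{nd}(G)$ is the least number of parts in a partition of $V$ into modules that are cliques or independent sets [18].

## 3 FPT Algorithm for Modular-Width under Single-Vertex Recoloring

We first solve a problem on the quotient that records only which colors are available to each module (Lemma 3.3). We use it to reach a coloring that cannot save a color on any node (Lemmas 3.7 and 3.8). Two such colorings can then be compared from the root downwards.

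For independent sets, Bonsma [5] and Belmonte et al. [2] also improve a solution inside modules until it is extremal. The proof of Lemma 3.8 adapts the argument of [2] that this process does not stop too early. The difference for colorings is that a module uses a set of named colors, and one color can serve several modules.

### 3.1 Palette systems

A *palette system* consists of a graph $H$ on $[r]$, thresholds $a_1,\dots,a_r\in\mathbb N$, and a color set $D$. A *palette* is a tuple $P=(P_1,\dots,P_r)$ of subsets of $D$ such that
$$|P_i|\ge a_i\ \text{ for all } i,\qquad P_i\cap P_j=\emptyset\ \text{ for all } ij\in E(H).$$
Two palettes are adjacent if one arises from the other by adding one color to one coordinate. We write $P\approx Q$ if a walk connects them. The *trace* of a color $c$ is $\mathrm{tr}_P(c)=\{i: c\in P_i\}$, an independent set of $H$.

We use the classical connection between reversible rewriting and binomial ideals [8, 22]. It has also been applied to Kempe equivalence, with different ideals [25].

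**Proposition 3.1 (Dubé [9]).** *Let an ideal of $\mathbb Q[T_1,\dots,T_d]$ be generated by polynomials of degree at most $\delta$. For every monomial order, the ideal has a Gröbner basis of degree at most $2(\delta^2/2+\delta)^{2^{d-1}}$.*

**Lemma 3.2.** *Let $\omega\in[h]^d$. Let $\mathcal E$ be a set of pairs $\{u,v\}\subseteq\mathbb N^d$ with $\|u\|_1,\|v\|_1\le2$ and $\omega\cdot u=\omega\cdot v$. Consider the graph on $\mathbb N^d$ with edges $\{u+z,v+z\}$ for $\{u,v\}\in\mathcal E$ and $z\in\mathbb N^d$. Put $\Delta=2^{2^d+1}$ and $N=(h\Delta+1)^d$.*

*Given $x\in\mathbb N^d$, we can find a walk of length at most $N^2(\omega\cdot x)$ from $x$ to the lexicographically largest vector $x^*$ of its component, in time polynomial in $N$ and $\omega\cdot x$.*

*Proof.* The weight $\omega\cdot x$ is constant on each component, so the components are finite. Let $\mathcal I$ be the ideal generated by $T^u-T^v$ for $\{u,v\}\in\mathcal E$. It contains $T^y-T^{y'}$ whenever $y,y'$ lie in the same component. It is spanned by the binomials $T^{u+z}-T^{v+z}$. Hence, in each of its polynomials, the coefficients belonging to any one component sum to zero.

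Order monomials by weight, and within one weight let the lexicographically larger exponent give the smaller monomial. This is a monomial order.

Suppose that $x\ne x^*$. Then $T^x$ is the leading monomial of $T^x-T^{x^*}\in\mathcal I$. By Proposition 3.1 with $\delta=2$, some polynomial in $\mathcal I$ of degree at most $\Delta$ has a leading monomial $T^p$ with $p\le x$ coordinatewise. This polynomial has another monomial $T^q$ with $q$ in the component of $p$. Thus $q$ is lexicographically larger than $p$.

If $\|p\|_1\le\Delta$, all vectors in the component of $p$ have entries at most $h\Delta$, so the component has at most $N$ vectors. Exhaustive search therefore finds suitable $p$ and $q$, and a path of length less than $N$ between them, in time $N^{O(1)}$. Translating this path by $x-p$ takes us from $x$ to $x-p+q$. We repeat until no such pair exists.

The first nonzero entry of $q-p$ is positive, and all its entries have absolute value at most $h\Delta$. So each repetition increases the integer $\sum_j(h\Delta+1)^{d-j}x_j$. This integer lies between $0$ and $N(\omega\cdot x)$, which gives both bounds. ∎

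**Lemma 3.3.** *There is a nondecreasing function $F(r)=2^{2^{2^{O(r)}}}$ such that, given a palette system and a palette $P$, each of the following tasks takes time $(F(r)|D|)^{O(1)}$:*

1. *given $i$, find $Q\approx P$ maximizing $|Q_i|$;*
2. *find $Q\approx P$ minimizing $|\bigcup_iQ_i|$;*
3. *given $Q$, decide whether $Q\approx P$.*

*Whenever $Q\approx P$, we also obtain a walk from $P$ to $Q$ of length at most $F(r)|D|$.*

*Proof.* Give each color a fixed *label* $J\subseteq[r]$. We encode a palette by a vector with $d\le4^r+r$ coordinates. For an independent set $I$ of $H$, coordinate $(I,J)$ counts the colors with trace $I$ and label $J$. Coordinate $i\in[r]$ equals $|P_i|-a_i$. Writing $\mathbf e$ for unit vectors, let $\mathcal E$ consist of the pairs
$$\{\mathbf e_{I,J},\ \mathbf e_{I\cup\{i\},J}+\mathbf e_i\},\qquad i\notin I,\quad I\cup\{i\}\text{ independent}.$$
Every palette step gives a vector step. Conversely, every step from the vector of a palette is realized by a step from that palette.

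Give coordinate $(I,J)$ the weight $r+1-|I|$ and coordinate $i$ the weight $1$. Then Lemma 3.2 applies with $h=r+1$, and our vectors have weight at most $(r+1)|D|$.

For the first two tasks, label every color by $\emptyset$ and put coordinate $i$, respectively $(\emptyset,\emptyset)$, first in the lexicographic order.

For the third task, label each color $c$ by $\mathrm{tr}_Q(c)$. Then $Q$ is the only palette with its vector, because this vector forces the trace of every color to equal its label. Thus $P\approx Q$ if and only if their vectors lie in one component. We apply Lemma 3.2 to both vectors and compare the results.

We can take $F(r)=2(r+1)N^2$, where $N$ is defined with $d=4^r+r$. ∎

### 3.2 Computing a reachable coloring with fewest colors

Fix a decomposition of width $\mathrm{mw}(G)$ and put $F=F(\mathrm{mw}(G))$. All color sets below have size at most $k$.

Let $X$ be a node with children $X_1,\dots,X_r$, and let $\gamma$ be a $D$-coloring of $X$. The *palette system of $(\gamma,D)$* has the quotient of $X$ as its graph, thresholds $a_i=|\gamma(X_i)|$, and color set $D$. It contains the palette $P^\gamma=(\gamma(X_1),\dots,\gamma(X_r))$. Define
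$$t_i=\max\{|Q_i|:Q\approx P^\gamma\},$$
and choose a set $D_i$ with $\gamma(X_i)\subseteq D_i\subseteq D$ and $|D_i|=t_i$.

A coloring $\delta$ of $X$ *fits* $\gamma$ if $\delta(X_i)\subseteq\gamma(X_i)$ for all $i$. Walks of palettes can be carried out by moving whole color classes of the children, as in [1]. We need one system of renamings that works for all fitting colorings.

**Lemma 3.4.** *From a walk of length $\ell$ from $P^\gamma$ to $Q$, we can compute injections $\sigma_i\colon\gamma(X_i)\to Q_i$ with the following property. If $\delta$ fits $\gamma$, and $\sigma\delta$ denotes the coloring equal to $\sigma_i\circ\delta$ on each $X_i$, then $\delta\sim_D\sigma\delta$ in at most $\ell|X|$ steps.*

*Proof.* Start with identity maps and follow the walk, keeping the image of $\sigma_i$ inside the current set $P_i$. We need to act only when a color $c$ in the image of $\sigma_i$ is removed from $P_i$. At least $a_i$ colors remain in $P_i$, and only $a_i-1$ of them are in the image. Choose a remaining color $c'$ outside the image, and replace $c$ by $c'$ in $\sigma_i$. The color $c'$ occurs neither on $X_i$ nor on an adjacent child. Hence the vertices of $X_i$ colored $c$ can receive $c'$ one at a time. ∎

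It follows that a child can temporarily use $t_i$ colors, with no lasting effect on the other children.

**Lemma 3.5.** *Suppose that $\delta,\delta'$ fit $\gamma$ and agree outside $X_i$. A $D_i$-sequence of length $m$ on $X_i$ from $\delta|_{X_i}$ to $\delta'|_{X_i}$ yields a $D$-sequence on $X$ from $\delta$ to $\delta'$ of length at most $m+2Fk|X|$.*

*Proof.* Use Lemma 3.3 to find a walk to a palette $Q$ with $|Q_i|=t_i$. Lemma 3.4 takes $\delta$ to $\sigma\delta$ and $\delta'$ to $\sigma\delta'$. Extend $\sigma_i$ to a bijection $D_i\to Q_i$ and apply it to the given sequence. This connects $\sigma\delta$ to $\sigma\delta'$, since no child adjacent to $X_i$ uses a color of $Q_i$. ∎

**Definition 3.6.** A $D$-coloring $\gamma$ of a node $X$ is *$D$-stable* if $X$ is a leaf or both of the following hold:

- (S1) every $Q\approx P^\gamma$ satisfies $|\bigcup_iQ_i|\ge|\gamma(X)|$;
- (S2) $\gamma|_{X_i}$ is $D_i$-stable for every $i$.

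A bijection between color sets induces an isomorphism between palette systems. By induction on the tree, stability therefore depends only on $|D|$ and on the partition of $X$ into color classes. In particular, the choice of the sets $D_i$ is irrelevant. Stability can be tested from the top down with Lemma 3.3.

**Lemma 3.7.** *From any $[k]$-coloring of $G$, we can compute in time $(Fn)^{O(1)}$ a $[k]$-sequence of length $O(Fk^2n^3)$ to a $[k]$-stable coloring.*

*Proof.* Let $\gamma$ be a $D$-coloring of a node $X$ that is not $D$-stable. We recursively construct $\gamma'\sim_D\gamma$ such that

- $\gamma'(X)\subseteq\gamma(X)$, and
- $|\gamma'(Y)|\le|\gamma(Y)|$ for all nodes $Y\subseteq X$, with at least one strict inequality.

If (S1) fails, apply Lemma 3.4 to a walk ending in a palette with fewer than $|\gamma(X)|$ colors. The coloring $\sigma\gamma$ uses fewer colors than $\gamma$, and it is a renaming of $\gamma$ on each child. By Lemma 2.1 we can rename it so that its colors lie in $\gamma(X)$.

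Otherwise (S2) fails for some $i$. Improve $\gamma|_{X_i}$ recursively, and let $\gamma'$ be the result extended by $\gamma$ outside $X_i$. This coloring fits $\gamma$, so Lemma 3.5 applies.

Each level of the recursion contributes $O(Fkn)$ steps, so one improvement takes $O(Fkn^2)$ steps. It decreases $\sum_Y|\gamma(Y)|$, where the sum is over all nodes. Initially this sum is at most $2nk$. ∎

The next lemma shows that a stable coloring minimizes the number of colors on all nodes at once.

**Lemma 3.8.** *Let $\gamma$ be a $D$-stable coloring of a node $X$, and let $\delta\sim_D\gamma$. Then:*

- (a) *$|\delta(Y)|\ge|\gamma(Y)|$ for every node $Y\subseteq X$.*

*If $X$ is internal, then also:*

- (b) *$P^\delta$ is a palette in the system of $(\gamma,D)$, and $P^\delta\approx P^\gamma$;*
- (c) *for each $i$, some $D_i$-sequence on $X_i$ leads from $\gamma|_{X_i}$ to a renaming of $\delta|_{X_i}$.*

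*Proof.* We use induction on the tree. For leaves the claim is trivial. Let $X$ be internal, and let $\gamma=\gamma_0,\dots,\gamma_\ell=\delta$ be a $D$-sequence. We show by induction on $j$ that $\gamma_j$ satisfies (b) and, for $j\ge1$, that
$$|\gamma_{j-1}(X_i)\cup\gamma_j(X_i)|\le t_i\quad\text{for all }i.\tag{1}$$

Suppose that step $j$ gives the color $c$ to a vertex of $X_i$. For the other children, (1) follows from $P^{\gamma_{j-1}}\approx P^\gamma$. No child adjacent to $X_i$ uses $c$. Adding $c$ to coordinate $i$ of $P^{\gamma_{j-1}}$, if it is absent, therefore gives a palette $P'\approx P^\gamma$. Since $P'_i=\gamma_{j-1}(X_i)\cup\gamma_j(X_i)$, inequality (1) holds for $i$ too.

By Lemma 2.2, some $D_i$-sequence leads from $\gamma|_{X_i}$ to a renaming of $\gamma_j|_{X_i}$. By (S2) and statement (a) for $X_i$, we get $|\gamma_j(X_i)|\ge a_i$. Hence $P^{\gamma_j}$ is a palette. It equals $P'$ or arises from $P'$ by removing one color. This completes the induction on $j$.

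Statement (c) now follows from (1) and Lemma 2.2. Statement (a) for $Y=X$ follows from (b) and (S1). For $Y\subseteq X_i$, it follows from (c) and statement (a) for $X_i$. ∎

### 3.3 Reachability

**Theorem 3.9 (single-vertex rule).** *We can decide whether $\alpha\sim_{[k]}\beta$ in time $(Fn)^{O(1)}$. If the answer is yes, we also obtain a sequence of length $O(Fn^5)$.*

*Proof.* By Lemma 3.7 we may assume that both colorings are stable. We give a recursive procedure that receives two $D$-stable colorings $\alpha,\beta$ of a node $X$ and decides whether $\alpha\sim_D\beta$. At a leaf the answer is yes.

At an internal node, answer no if $|\alpha(X_i)|\ne|\beta(X_i)|$ for some $i$. This is correct by Lemma 3.8(a), applied to both colorings. Otherwise the two colorings have the same palette system. Test whether $P^\alpha\approx P^\beta$, and answer no if this fails. This is correct by Lemma 3.8(b).

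Now the numbers $t_i$ are the same for both colorings. Choose the sets $D_i$ for $\beta$. Applying Lemma 3.4 to a walk from $P^\alpha$ to $P^\beta$ gives a coloring $\alpha'\sim_D\alpha$. On each $X_i$ it is a renaming of $\alpha$, and $\alpha'(X_i)=\beta(X_i)$. So $\alpha'|_{X_i}$ and $\beta|_{X_i}$ are both $D_i$-stable. We claim that
$$\alpha'\sim_D\beta\quad\Longleftrightarrow\quad\alpha'|_{X_i}\sim_{D_i}\beta|_{X_i}\ \text{ for all }i.\tag{2}$$

If the right side holds, apply Lemma 3.5 with $\gamma=\beta$ to one child after another.

Conversely, take a $D$-sequence from $\beta$ to $\alpha'$ and fix $i$. There are two cases.

- Suppose that $t_i>a_i$. By Lemma 3.8(c), a $D_i$-sequence leads from $\beta|_{X_i}$ to a renaming of $\alpha'|_{X_i}$. This renaming uses $a_i<|D_i|$ colors, so Lemma 2.1 takes it to $\alpha'|_{X_i}$.
- Suppose that $t_i=a_i$. All palettes in the component of $P^\beta$ have exactly $a_i$ colors in coordinate $i$, so no step changes this coordinate. By Lemma 3.8(b), every coloring in the sequence uses exactly the set $\beta(X_i)=D_i$ on $X_i$. The restriction of the sequence to $X_i$ is thus a $D_i$-sequence.

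This proves (2), and we recurse once on each child.

Each node is processed at most once. The applications of Lemmas 3.4 and 3.5 contribute $O(Fkn)$ steps per node. The total length is therefore dominated by Lemma 3.7, and it is $O(Fn^5)$ because $k\le n$. ∎

## 4 FPT Algorithm for Modular-Width under Kempe Changes

In this section, $D$-sequences and $\sim_D$ refer to Kempe changes. Renaming no longer needs a spare color, but a chain may run through several children. One additional kind of palette step accounts for such chains.

**Lemma 4.1.** *Any two $D$-colorings of $X$ that are renamings of each other are connected by a $D$-sequence. Moreover, the conclusion of Lemma 2.2 holds if $\gamma_0(X)\subseteq D$ and each step is either a renaming or a Kempe change with $|\gamma_{j-1}(X)\cup\gamma_j(X)|\le|D|$.*

*Proof.* We can transpose two colors by changing all their chains, and transpositions generate all permutations of $D$.

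For the second statement, construct the injections $\pi_j$ as in Lemma 2.2. Both colors of a Kempe change belong to $\gamma_{j-1}(X)\cup\gamma_j(X)$, so the renamed step is again a Kempe change. At a renaming step, choose $\pi_j$ such that $\pi_j\circ\gamma_j=\pi_{j-1}\circ\gamma_{j-1}$. ∎

**Theorem 4.2 (Kempe rule).** *Theorem 3.9 also holds for Kempe changes.*

*Proof.* We allow the following *swap* on a palette $P$. Choose distinct colors $c,c'$ with traces $I,I'$, and a component $K$ of $H[I\cup I']$. Exchange $c$ and $c'$ in $P_i$ for every $i\in K$. The new traces
$$\tilde I=(I\setminus K)\cup(I'\cap K),\qquad\tilde I'=(I'\setminus K)\cup(I\cap K)$$
are independent, and no size $|P_i|$ changes. Repeating the swap undoes it. We define $\approx$, $t_i$, and stability with swaps included, and go through the places in Section 3 that are affected.

*Lemma 3.3.* Add the pairs $\{\mathbf e_{I,J}+\mathbf e_{I',J'},\ \mathbf e_{\tilde I,J}+\mathbf e_{\tilde I',J'}\}$ to $\mathcal E$. Both vectors have norm $2$ and the same weight, so Lemma 3.2 still applies.

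*Lemma 3.4.* At a swap, compose $\sigma_i$ with the transposition of $c$ and $c'$ for each $i\in K$. The vertices colored $c$ or $c'$ in $\bigcup_{i\in K}X_i$ form a union of Kempe chains, because $K$ is a component of $H[I\cup I']$. So at most $|X|$ Kempe changes realize the swap.

*Lemmas 3.5 and 3.7.* These proofs are unchanged. In Lemma 3.5, a chain of $G[X_i]$ on two colors of $Q_i$ is also a chain of $G[X]$.

*Lemma 3.8.* Let step $j$ change a chain $Z$ with colors $c,c'$.

If $Z\subseteq X_i$, then no child adjacent to $X_i$ uses either color. The set of colors on $X_i$ gains at most one color and loses at most one. The original argument applies, with Lemma 4.1 in place of Lemma 2.2.

Otherwise, the set $K=\{i:Z\cap X_i\ne\emptyset\}$ induces a connected subgraph of $H$ with at least two vertices. Each $i\in K$ has a neighbor in $K$, so $X_i$ uses exactly one of $c,c'$. If a child has a neighbor in $K$, then each of its vertices colored $c$ or $c'$ is adjacent to a vertex of $Z$ and so belongs to $Z$. Thus $K$ is a component of $H[\mathrm{tr}(c)\cup\mathrm{tr}(c')]$. The step is a swap on palettes and a renaming on every child. Hence (b) is preserved, and Lemma 4.1 does not need (1) for this step.

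*Theorem 3.9.* In the forward direction of (2), Lemma 3.8(c) and the first part of Lemma 4.1 now suffice, whether or not $t_i=a_i$. The rest of the proof is unchanged. ∎

Theorems 3.9 and 4.2 together prove Theorem 1.1.

## 5 Lower Bound for Neighborhood Diversity

We return to the single-vertex rule. We first simulate a computation in space $s$ by a reversible system with $O(\log^2s)$ counters and no zero tests. We then encode this system in a graph whose neighborhood diversity is *logarithmic* in the number of counters. The quotient of this graph is too small to store the rules, so they are stored in the colorings.

The *distance* of a reachability instance is the length of a shortest walk from its start to its target, or $\infty$ if there is none. A transformation of instances is *faithful* if it maps finite distances to finite distances and never decreases the distance.

### 5.1 Counter systems

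A *counter system* has finitely many states, counters, and rules. A configuration $(p,z)$ consists of a state and a multiset of counters, which we view as tokens placed on the counters. A rule has the form $(p,u)\leftrightarrow(q,v)$, where $u,v$ are multisets of the same positive cardinality, called the *size* of the rule. It makes $(p,u+z)$ and $(q,v+z)$ adjacent for every $z$. An *$L$-transfer* is a rule $(p,Lx)\leftrightarrow(q,Lx')$ with distinct counters $x,x'$.

An instance also specifies start and target configurations with the same number of tokens, called its *mass*. Its *order* is the total number of states, counters, and rules.

The first lemma combines the usual counter encoding of a tape [23] with the standard passage from deterministic to undirected computation [19, 22].

**Lemma 5.1.** *Fix a deterministic one-tape Turing machine that always halts and uses linear space. From an input of length $s$, we can construct a number $L=2^{2^m}\le2^{O(s/\log^2s)}$ and an instance of order $O(\log^2s)$ and mass $O(L\log^2s)$. Each rule has size $1$ or is an $L$-transfer. The distance is finite if and only if the machine accepts, and it is at least the running time of the machine.*

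*Proof.* Let the tape alphabet be $[b-1]$. Divide the tape into $\lceil\log^2s\rceil$ blocks of $\lambda=O(s/\log^2s)$ cells. Let $L$ be the least number of the form $2^{2^m}$ with $L\ge b^\lambda$. Then $L\le b^{2\lambda}$.

Store each block in two stacks. One holds its cells to the left of the head, and the other holds its remaining cells, in both cases with the cell nearest to the head on top. A stack is a counter written in base $b$, whose least significant digit is the top. Its value is zero exactly when the stack is empty.

We use the instructions "increment $x$" and "if $x=0$ go to $q$; otherwise decrement $x$ and go to $q'$". With one auxiliary counter, pushing and popping are programs of constant size, and no value exceeds $L$. The finite control stores the state of the machine and the index of the current block. This gives a deterministic program with $O(\log^2s)$ counters and instructions. On acceptance, let it empty all counters and halt in a designated state.

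Give each counter $x$ a partner $\bar x$, initialized so that their values sum to $L$. An increment from state $p$ to state $q$ becomes $(p,\bar x)\leftrightarrow(q,x)$. A test in state $p$ becomes
$$(p,x)\leftrightarrow(q',\bar x),\qquad(p,L\bar x)\leftrightarrow(p',Lx),\qquad(p',Lx)\leftrightarrow(q,L\bar x),$$
where $p'$ is a new state. All rules preserve the sums. The target is the accepting configuration.

Orient the rules from left to right. Every configuration with the correct sums has outdegree at most one, and the target has outdegree zero. Every simple path ending in the target is therefore directed towards it. Hence the only possible path from the start to the target is the run of the program. ∎

Large transfers are removed by the repeated-squaring technique of Lipton [20] and Mayr and Meyer [22]. We prove a version that keeps track of the mass.

**Lemma 5.2.** *Let $L\ge2$. Suppose that all rules of an instance have size at most $3$, except for $N$ rules that are $L^2$-transfers. There is a faithful transformation to an instance whose rules have size at most $3$, except for at most four $L$-transfers. The order grows by $O(N+1)$ and the mass by $2L+1$.*

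*Proof.* Add states $\mathsf{in},\mathsf A,\mathsf A',\mathsf B,\mathsf{out}$ and counters $y_0,y_1,y_2,z_0,z_1,z_2,r_0,\dots,r_N$. Add the tokens $Ly_0+Lz_0+r_0$ to both the start and the target. Add the following rules.

- (R1) $(\mathsf{in},Lz_0)\leftrightarrow(\mathsf A,Lz_1)$
- (R2) $(\mathsf A,z_1)\leftrightarrow(\mathsf A',z_2)$
- (R3) $(\mathsf A',Ly_0)\leftrightarrow(\mathsf B,Ly_1)$
- (R4) $(\mathsf B,Ly_2)\leftrightarrow(\mathsf A,Ly_0)$
- (R5) $(\mathsf A,Lz_2)\leftrightarrow(\mathsf{out},Lz_0)$

Replace the $i$th transfer $(p_i,L^2x_i)\leftrightarrow(q_i,L^2x_i')$ by three rules.

- (R6) $(p_i,r_0)\leftrightarrow(\mathsf{in},r_i)$
- (R7) $(\mathsf B,r_i+y_1+x_i)\leftrightarrow(\mathsf B,r_i+y_2+x_i')$
- (R8) $(\mathsf{out},r_i)\leftrightarrow(q_i,r_0)$

To simulate the transfer, apply (R6) and (R1). Then perform $L$ rounds, each consisting of (R2), (R3), $L$ applications of (R7), and (R4). Finish with (R5) and (R8).

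For the converse, note that every rule preserves the following invariants in both directions.

- The $y$-counters hold $L$ tokens. None is on $y_0$ in state $\mathsf B$, and all are on $y_0$ in the other states.
- The $z$-counters hold $L$ tokens. None is on $z_0$ in states $\mathsf A,\mathsf A',\mathsf B$, and all are on $z_0$ in the other states.
- The $r$-counters hold one token. It is on $r_0$ exactly in the old states.

In an old state, the new counters therefore have their initial values. Consider a walk between old states whose intermediate states are all new. At those states the $r$-token stays on one counter $r_i$. Writing $|x|$ for the value of a counter $x$, define a potential as follows.

| state | $\mathsf{in}$ | $\mathsf A$ | $\mathsf A'$ | $\mathsf B$ | $\mathsf{out}$ |
|---|---|---|---|---|---|
| potential | $0$ | $L\lvert z_2\rvert$ | $L(\lvert z_2\rvert-1)$ | $L(\lvert z_2\rvert-1)+\lvert y_2\rvert$ | $L^2$ |

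Rules (R1)–(R5) preserve the potential. Rule (R7), read from left to right, raises it by one and moves one token from $x_i$ to $x_i'$. No other new rule affects an old counter.

The walk enters and leaves the new states through $\mathsf{in}$ or $\mathsf{out}$. If it leaves the way it entered, it returns to the same configuration. Otherwise it moves, in net, exactly $L^2$ tokens between $x_i$ and $x_i'$ in the appropriate direction. These counters are distinct and remain nonnegative, so the ends of the walk are adjacent by the $i$th transfer. ∎

A *ternary system* has no states, and each of its counters has type $1$, $2$, or $3$. Its rules have the form $p+x\leftrightarrow z$, where $p,x,z$ have types $1,2,3$, respectively. In a ternary instance of mass $M$, the start and target vectors $\nu$ satisfy
$$\sum_{y\text{ of type 1 or 3}}\nu_y=1,\qquad\sum_{y\text{ of type 2 or 3}}\nu_y=M.\tag{3}$$
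The rules preserve (3).

**Lemma 5.3.** *An instance whose rules have size at most $3$ can be faithfully transformed into a ternary instance of the same mass. The order grows by at most a constant factor.*

*Proof.* Add an empty buffer counter. Replace each rule $(p,u)\leftrightarrow(q,v)$ by a path of rules of size $1$ through new states. The path first moves the tokens of $u$ to the buffer and then distributes them according to $v$. Traversing the whole path is equivalent to applying the rule. Leaving the path through the end at which it was entered has no effect.

Now regard the states as counters of type $1$, with one token on the current state. Give the existing counters type $2$. Replace each rule $(p,x)\leftrightarrow(q,y)$ by $p+x\leftrightarrow z$ and $q+y\leftrightarrow z$, where $z$ is a new counter of type $3$. By (3), when $z$ holds a token, the only available steps are the two that remove it. So both transformations are faithful. ∎

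### 5.2 Encoding counters with few modules

Fix a ternary instance with counter set $Z$, mass $M\ge1$, and at least one rule. Let $\nu^0$ be its start and $\nu^1$ its target. We describe a game with two-sided *cards* that display sets of *resources*. The cards will become colors, and the resources will become cliques.

**Resources.** Give the counters distinct binary names of length $\ell=\lceil\log_2|Z|\rceil$. The resources are divided into three *groups*. For each group $h\in[3]$ and type $j\in[3]$, group $h$ contains a *block* of $2\ell$ resources, one for each position and bit value.

For a counter $y$ of type $j$, let $y^h$ be the set of $\ell$ resources in this block that spells the name of $y$. Distinct sets of this form do not contain one another.

Add resources $g_1,g_2$ to group $1$ and resources $\bar g_1,\bar g_2,\mathrm{idle}$ to group $2$. There are $R=18\ell+5$ resources in total. Let $g(y)$ be $\{g_1\}$, $\{g_2\}$, or $\{g_1,g_2\}$ when $y$ has type $1$, $2$, or $3$, respectively. Define $\bar g(y)$ likewise.

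**Cards.** There is one card for each rule, and there are three *pools* of $M$ cards for each counter.

| card | front | back |
|---|---|---|
| rule $p+x\leftrightarrow z$ | $\{\mathrm{idle}\}$ | $p^1\cup x^1\cup z^1\cup\{g_1,g_2\}$ |
| pool 1 of $y$ | $y^1\cup g(y)$ | $y^2\cup\bar g(y)$ |
| pool 2 of $y$ | $y^2$ | $y^3$ |
| pool 3 of $y$ | $y^3$ | $y^1$ |

Each face lies within one group, and the two faces of a card lie in different groups. Fix a linear order of the cards.

A *setting* chooses the face that each card shows. It *represents* a vector $\nu$ satisfying (3) if all rule cards show their fronts and exactly $\nu_y$ cards in each pool of $y$ show their fronts. Let $S(\nu)$ be the representing setting in which these are the first $\nu_y$ cards of each pool.

The number of cards showing a given resource is the same in all representing settings. Indeed, the pools of $y$ together show each $y^h$ exactly $M$ times, and (3) fixes the numbers for $g_j$ and $\bar g_j$. Let $a_v$ be this number for each resource $v\ne\mathrm{idle}$, and let $a_{\mathrm{idle}}$ be the number of rules minus one.

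The *surplus* of $v$ in a setting is the number of cards showing $v$, minus $a_v$. In a representing setting, idle has surplus $1$ and all other resources have surplus $0$. A card may be *flipped* if every resource that it shows has positive surplus. Flips keep all surpluses nonnegative, and they are reversible.

**Lemma 5.4.** *If the ternary instance has finite distance, then flips lead from $S(\nu^0)$ to $S(\nu^1)$. If $f$ flips do so, then the distance is at most $f/2$.*

*Proof.* Suppose that $\nu'$ arises from $\nu$ by $p+x\to z$. Starting in $S(\nu)$, do the following.

1. Flip the rule card.
2. For $p$, and then for $x$, flip one card from front to back in pools $1,2,3$, in this order.
3. For $z$, flip one card from back to front in pools $3,2,1$, in this order.
4. Flip the rule card back.

Step 2 moves the surplus of $g_1,g_2$ to $\bar g_1,\bar g_2$, and step 3 moves it back. The table shows that all these flips are legal. If we always choose the last front card or the first back card of a pool, we arrive at $S(\nu')$. Since flips are reversible, the first statement follows.

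For the second statement, start in a setting that represents some $\nu$. Only a rule card can be flipped, say the card of $p+x\leftrightarrow z$. Until this card is flipped back, idle has surplus zero, so no other rule card moves.

Let $y\in\{p,x,z\}$ have type $j$. Throughout this period, the surplus on the three blocks of type $j$ is the indicator vector of one of $y^1,y^2,y^3$. This is true at first, with $y^1$. While it is true, the only pool cards of type $j$ that can be flipped belong to $y$, because no other name is contained in that set. Each such flip moves the surplus along an edge of the triangle $y^1y^2y^3$, so the property persists.

When the rule card is flipped back, the surplus must have returned to $y^1$. A closed walk on a triangle crosses all three edges equally often in net. So all three pools of $y$ have undergone the same net number $\delta_y$ of flips from front to back.

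Just before that last flip, $g_1$ has surplus $1-\delta_p-\delta_z$ and $\bar g_1$ has surplus $\delta_p+\delta_z$. The former is positive and the latter is nonnegative, so $\delta_p+\delta_z=0$. Similarly, $\delta_x+\delta_z=0$. The new setting therefore represents the nonnegative vector
$$\nu-\delta_p\,(p+x-z).$$
Since $\nu_p,\nu_z\le1$, we have $|\delta_p|\le1$. The new vector is thus equal or adjacent to $\nu$. A flip sequence from $S(\nu^0)$ to $S(\nu^1)$ splits into such periods, each with at least two flips. ∎

It remains to realize the game by colorings. We restrict the colors of a vertex in the standard way, by attaching a subgraph in which no vertex can be recolored [6].

**Lemma 5.5.** *The ternary instance can be faithfully transformed into an instance of Coloring Reconfiguration in which $k$ is the number of cards. The graph is distance-hereditary, has at most $2Rk$ vertices, and has neighborhood diversity at most $3R$.*

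*Proof.* The colors are the cards. For each resource $v$, take an ordered clique $K_v$ on $a_v\le k$ vertices. Join $K_u$ completely to $K_v$ whenever $u$ and $v$ belong to different groups.

For each $v$, also take a clique $W_v$ on $k$ vertices, with a fixed coloring that uses every card. Join $K_v$ to those vertices of $W_v$ whose card has $v$ on neither face.

The cliques $K_v$ and the two parts of each $W_v$ are modules, which gives the bound on the neighborhood diversity. The graph arises from a complete tripartite graph by adding pendant vertices, adding true twins, and deleting vertices. Hence it is distance-hereditary.

Call an assignment of colors *consistent* with a setting if it agrees with the fixed colorings of the cliques $W_v$ and colors each $K_v$ with distinct cards that show $v$. A consistent assignment is proper, because each card shows resources of only one group. Let $\alpha$ be the assignment consistent with $S(\nu^0)$ that puts the first $a_v$ cards showing $v$ on $K_v$, in increasing order. Define $\beta$ from $S(\nu^1)$ in the same way.

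*From recolorings to flips.* Consider a sequence of length $f$ from $\alpha$ to $\beta$. No vertex of $W_v$ can be recolored, so every color on $K_v$ has $v$ on one of its faces. We maintain a setting with which the current coloring is consistent, starting with $S(\nu^0)$.

We need to act only when a vertex of $K_v$ receives a color $c$ that has $v$ on its hidden face. Let $u$ be a resource shown by $c$. The clique $K_u$ is joined to $K_v$, so it uses $a_u$ cards that show $u$ and differ from $c$. Hence $u$ has positive surplus. We may therefore flip $c$, and this restores consistency.

The coloring $\beta$ uses every card on some $K_v$, except for one rule card. So the final setting is $S(\nu^1)$, or it differs from $S(\nu^1)$ by a legal flip of that card. Thus at most $f+1$ flips lead to $S(\nu^1)$. By Lemma 5.4, the ternary instance has distance at most $\lfloor(f+1)/2\rfloor\le f$.

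*From flips to recolorings.* If the ternary instance has finite distance, Lemma 5.4 gives a flip sequence from $S(\nu^0)$ to $S(\nu^1)$. Start with $\alpha$. Before a card $c$ is flipped, consider each clique $K_u$ that uses $c$. Since $u$ has positive surplus, some card showing $u$ is unused on $K_u$. Replace $c$ on $K_u$ by the first such card. This keeps the coloring consistent with the setting.

At the end, each $K_v$ with $v\ne\mathrm{idle}$ has the same set of colors as in $\beta$. If $v$ never had positive surplus, then $K_v$ was never recolored. Its colors are still in increasing order, so it agrees with $\beta$.

Otherwise, consider a moment at which $v$ has positive surplus. By Lemma 2.1, with $D$ the set of cards showing $v$, we can permute the colors on $K_v$ arbitrarily at that moment. Later replacements on $K_v$ depend only on the settings and on its set of colors. We can therefore choose the permutation so that $K_v$ ends up colored as in $\beta$.

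Finally, idle has positive surplus in $S(\nu^1)$, so Lemma 2.1 brings $K_{\mathrm{idle}}$ into agreement with $\beta$. ∎

*Proof of Theorem 1.2.* Fix a machine as in Lemma 5.1 and an input of length $s$. Apply Lemma 5.1, and then apply Lemma 5.2 a total of $m=O(\log s)$ times. This leaves only rules of size at most $3$. The first application adds $O(\log^2s)$ to the order, and each later one adds $O(1)$. Thus the order remains $O(\log^2s)$, and the mass remains $2^{O(s/\log^2s)}$.

Lemmas 5.3 and 5.5 now give an instance on a distance-hereditary graph with
$$\mathrm{nd}=O(\log\log s),\qquad n=2^{O(s/\log^2s)}.$$
The construction takes time $2^{O(s/\log^2s)}$. The result is a yes-instance exactly when the machine accepts, and its distance is at least the running time of the machine. For these instances,
$$2^{2^{2^{o(\mathrm{nd})}}}n^{O(1)}\le2^{2^{(\log s)^{o(1)}}}\cdot2^{O(s/\log^2s)}=2^{O(s/\log^2s)}.\tag{4}$$

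For the first statement, take a machine that solves 3-SAT by trying all assignments. A formula with $N$ variables and clauses in total has an encoding of length $s=O(N\log N)$. By (4), an algorithm with the stated running time would decide it in time $2^{O(N/\log N)}$. By the sparsification lemma [17], this contradicts the ETH.

For the second statement, take a machine that counts to $2^s$ and then accepts. It gives yes-instances of distance at least $2^s$, which exceeds (4) for large $s$. ∎
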